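\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Xc}{\mathfrak{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Tc}{\mathsf{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Existence of the Luttinger--Ward Functional\\ for Lattice Fermions in Real Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider interacting fermions on a finite lattice and prove that, on the closed time contour, the one-particle Green function determines the bare propagator, at every coupling and for every time span. The self-energy is the gradient of a single-valued holomorphic Luttinger--Ward functional, and the irreducible vertex never diverges. The skeleton series can diverge, but whenever it converges its sum is the true self-energy. For thermal initial states, every non-uniqueness and every vertex divergence is already present in the equilibrium problem.
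\end{abstract}

\section{Introduction}

Self-consistent many-body theory rests on two premises. The self-energy $\Sigma$ of a Fermi system should be a functional of its Green function $G$ alone, with no reference to the bare propagator $G_0$, and this functional should be the gradient of a scalar functional $\Phi$. Luttinger and Ward \cite{LW} introduced $\Phi$ as a formal sum of skeleton diagrams, and Baym \cite{Baym} made it the basis of conserving approximations. A non-perturbative definition, as in \cite{Potthoff}, requires that the map $G_0\mapsto G$ be invertible. For Euclidean lattice fields with real variables, Lin and Lindsey \cite{LL} proved this by convexity.

For fermions in imaginary time the premises fail. Kozik, Ferrero and Georges \cite{KFG} found that different bare propagators of the Hubbard atom give the same $G$, and that at strong coupling the skeleton series converges to a wrong self-energy; see \cite{RW} for a solvable model. The branching is tied to divergences of the irreducible vertex \cite{Schaefer,Gunnarsson}. A sufficient condition for correct convergence is given in \cite{RWPS}, and restrictions of the domain are discussed in \cite{Tarantino}. For the present state of the problem see \cite{Essl,Gievers}.

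The same functional is used for real-time dynamics, where it closes the Kadanoff--Baym equations and underlies nonequilibrium dynamical mean-field theory \cite{IKV,HEAP,Aoki,SvL}. There it is introduced by formal arguments, and we know of no proof of its existence and no counterexample. The closest rigorous work we know is that of Cornean, Moldoveanu and Pillet \cite{CMP}. They use Volterra operators to construct the retarded self-energy of a given Hamiltonian, but do not express it as a functional of $G$. In this article we settle the existence question for arbitrary systems with finitely many fermionic modes.

Here is the result in outline. Write $G_0^{-1}=g^{-1}-K$, where $g$ is the propagator of the zero Hamiltonian. The \emph{source} $K$ contains the hopping matrix and a two-time kernel, such as the hybridization with a reservoir. Dyson's equation reads
\begin{equation}\label{intro}
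G^{-1}=g^{-1}-M,\qquad M=K+\Sigma(K).
\end{equation}
Every source that comes from a Hamiltonian is \emph{causal}: it does not matter on which branch of the contour its later time argument lies. We prove that $K\mapsto M$ is injective on the whole complex vector space of causal sources. No positivity, self-adjointness or smallness is assumed. We then invert this map in a full neighbourhood of that space, construct $\Phi$, and show that every analytic continuation of the skeleton series gives the true self-energy (Theorems \ref{thm:unique}--\ref{thm:skeleton}). If the contour has an imaginary branch describing a correlated initial state, then any failure of uniqueness or of local invertibility comes from that branch.

The proof has three steps.
\begin{itemize}
\item[(a)] Expand the correlation functions in a Dyson series. For causal sources the contribution of the largest time cancels. This is an old observation of Veltman \cite{Veltman}; see \cite{JPS} for the closed time contour.
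\item[(b)] Show that $\Sigma(K)$ depends on $K$ only through integrals over \emph{both} of its time arguments. Then \eqref{intro} is a nonlinear Volterra equation for $K$.
\item[(c)] Treat the non-causal directions, using compactness and the symmetry of the susceptibility. They are needed because $\Phi$ vanishes on causal Green functions, so that its gradient is transverse to them \cite{HEAP}.
\end{itemize}

Section \ref{sec:contour} introduces the algebra of contour kernels, and Section \ref{sec:green} the Green function and the self-energy. The main result is stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. Section \ref{sec:example} gives a closed system whose skeleton series diverges. In Section \ref{sec:volume} we show that, for physical sources and product initial states, the bounds do not depend on the volume.

\subsubsection*{Conventions}
Identities between $L^\infty$ functions hold almost everywhere. The Fr\'echet derivative with respect to the source is denoted by $D$. Our two-time kernels are $\ii$ times the customary ones. Constants $C$ may change from line to line, and outside Section \ref{sec:volume} they may depend on the number of modes, the contour and the interaction.

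\section{Kernels on the contour}\label{sec:contour}

\subsection{Notation}
Fix the number of modes $n$, a time $T$, and $\beta\geq0$. The contour is the interval $\mathcal C=[0,L]$, $L=2T+\beta$, with the complex measure
\[
\dd\mu(z)=m(z)\,\dd z,\qquad m=-\ii\ \text{on }[0,T],\quad m=\ii\ \text{on }(T,2T],\quad m=-1\ \text{on }(2T,L].
\]
The three pieces are the forward, backward and imaginary branches. The closed time contour is the case $\beta=0$, and the equilibrium problem is the case $T=0$. A point $z\leq2T$ has the \emph{mirror image} $\bar z=2T-z$ and the \emph{level} $t(z)=\min\{z,\bar z\}$, which is its physical time. On the imaginary branch we set $t(z)=0$. Mirroring reverses the sign of $\dd\mu$.

Let $\X$ be the algebra of operators
\[
(Yf)(z)=Y^\loc(z)f(z)+\int Y^\nl(z,z')f(z')\,\dd\mu(z'),
\]
where $Y^\loc$ and $Y^\nl$ are bounded measurable functions with values in the $n\times n$ matrices. If $Y^\loc=0$ we call $Y$ a \emph{kernel} and write $Y(z,z')$. Let $\norm Y$ be the sum of the $L^\infty$ norms of the two parts, and $\norm Y_1$ the sum of their $L^1$ norms. Then $\norm{YY'}\leq\max\{1,L\}\norm Y\norm{Y'}$, and
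\begin{equation}\label{sandwich}
\norm{AYB}\leq\norm A\,\norm Y_1\norm B\qquad\text{for kernels }A,B.
\end{equation}

Define $\pi_tY$ by setting $Y$ equal to zero whenever one of its arguments has level greater than $t$. We identify $\pi_t\X$ with the algebra of the contour in which $T$ is replaced by $t$. Thus $\pi_0Y$ is the equilibrium part of $Y$, and it vanishes if $\beta=0$. Integrating over the larger of the two levels last, we get
\begin{equation}\label{L1}
\norm{\pi_tY}_1\leq(2+4L)\int_0^t\norm{\pi_sY}\,\dd s\qquad\text{if }\pi_0Y=0.
\end{equation}

Finally, fix a matrix $0\leq\gamma\leq1$ and define the kernel
\[
g(z,z')=\mathbf 1(z>z')-\gamma.
\]
If $1-gK$ is invertible in $\X$, then so is $1-Kg$, and we set
\[
G_0(K)=(1-gK)^{-1}g=g(1-Kg)^{-1}.
\]
These kernels satisfy the resolvent identity
\begin{equation}\label{resolvent}
G_0(K)-G_0(K')=G_0(K)(K-K')G_0(K').
\end{equation}

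\subsection{Causal kernels}
We call $Y\in\X$ \emph{causal} if $Y^\loc(\bar z)=Y^\loc(z)$ and
\[
Y^\nl(\bar z,z')=Y^\nl(z,z'),\qquad Y^\nl(z',\bar z)=Y^\nl(z',z)\qquad\text{whenever }t(z)>t(z').
\]
The causal elements form a closed subspace $\Xc$. We put $\Xc_0=\{Y\in\Xc:\pi_0Y=0\}$.

\begin{lemma}\label{lem:algebra}
\begin{itemize}
\item[(i)] $\Xc$ is an algebra containing $g$, and $\pi_t(AB)=(\pi_tA)(\pi_tB)$ for $A,B\in\Xc$.
\item[(ii)] Let $A\in\Xc$ be a kernel such that $1+\pi_0A$ is invertible in $\pi_0\X$. Then $1+A$ has an inverse in $\Xc$, bounded in terms of $\norm A$ and $\norm{(1+\pi_0A)^{-1}}$.
\item[(iii)] Let $Y\in\X$. If $gYg=0$, then $Y=0$. If $gYg\in\Xc$, then $Y\in\Xc$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A point of level less than $t(z)$ does not lie between $z$ and $\bar z$, so $g$ is causal. In $\int A(z,u)B(u,z')\,\dd\mu(u)$ the region $t(u)>\max\{t(z),t(z')\}$ contributes zero, because there the integrand is invariant under $u\mapsto\bar u$. In the remaining region we may mirror whichever of $z,z'$ has the larger level. This proves both claims for kernels. Products with local parts are immediate.

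(ii) Suppose first that $\pi_0A=0$. For $k\geq2$ write
\[
A^k(u_0,u_k)=\int A(u_0,u_1)\cdots A(u_{k-1},u_k)\,\dd\mu(u_1)\cdots\dd\mu(u_{k-1}).
\]
Adjacent points have different levels almost everywhere on the support of the integrand. Consider the region where $i\in\{1,\dots,k-1\}$ is the first index with $t(u_i)>\max\{t(u_{i-1}),t(u_{i+1})\}$. It contributes zero, as one sees by mirroring $u_i$. In what remains, the levels first decrease and then increase. Summing over the position of the lowest integration variable, we obtain
\begin{equation}\label{powers}
\norm{A^k}\leq\norm A^kL\sum_{j=0}^{k-2}\frac{(2T)^{k-2}}{j!\,(k-2-j)!}=\norm A^kL\,\frac{(4T)^{k-2}}{(k-2)!}.
\end{equation}
Hence the Neumann series converges in $\Xc$. In general, extend $(1+\pi_0A)^{-1}$ by the identity on the real branches and write $1+A=(1+\pi_0A)(1+A')$. Then $A'=(1+\pi_0A)^{-1}(A-\pi_0A)$ is a kernel in $\Xc_0$.

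(iii) The derivative $\partial_z=m(z)^{-1}\dd/\dd z$ commutes with mirroring. We have $\partial_z(gYg)=Yg$. Off the diagonal $\partial_{z'}(Yg)=-Y^\nl$, and across the diagonal $Yg$ jumps by $Y^\loc$. This gives the first claim.

If $gYg$ is causal, it follows that $Yg$ and $Y^\nl$ are causal. By (i), so is the kernel $Y^\loc(z)g(z,z')$. Taking $z'$ of lower level than $z$, once on each real branch, we see that $Y^\loc(z)(1-\gamma)$ and $Y^\loc(z)\gamma$ are mirror invariant. Their sum is $Y^\loc(z)$.
\end{proof}

\section{The Green function and the self-energy}\label{sec:green}

\subsection{The Dyson series}
Let $c_1,\dots,c_n$ be fermionic annihilation operators, and let $\omega$ be the gauge-invariant quasi-free state with $\omega(c_b^*c_a)=\gamma_{ab}$. Suppose that $A_1,\dots,A_k$ are polynomials in $c,c^*$, each even or odd, attached to distinct points $z_i\in\mathcal C$. Their ordered product $\Tc[A_1(z_1)\cdots A_k(z_k)]$ is the product in which the points decrease from left to right, multiplied by the sign of the permutation of the odd factors. In particular $g_{ab}(z,z')=\omega(\Tc[c_a(z)c_b^*(z')])$.

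The interaction is a bounded measurable function $V(z)$ with values in the even polynomials, such that $V(\bar z)=V(z)$. For $K\in\X$ and $\lambda\in\C$ set
\begin{gather}
S_K=\int(c^*K^\loc c)(z)\,\dd\mu(z)+\iint c^*(z)K^\nl(z,z')c(z')\,\dd\mu(z)\,\dd\mu(z'),\notag\\
E[F]=\sum_{k=0}^\infty\frac1{k!}\,\omega\Bigl(\Tc\Bigl[\Bigl(S_K+\lambda\int V\,\dd\mu\Bigr)^kF\Bigr]\Bigr).\label{dyson}
\end{gather}
The ordering is performed under the integral signs. Put $Z_\lambda(K)=E[1]$. If $Z_\lambda(K)\neq0$, put $\av F=E[F]/Z_\lambda(K)$ and define the Green function $G=G_{\lambda,K}$ by
\[
G_{ab}(z,z')=\av{c_a(z)c_b^*(z')}.
\]

If $\beta=0$, $K^\loc(z)=h(t(z))$ and $K^\nl=0$, this is the contour-ordered Green function of the Hamiltonian $c^*h(t)c+\lambda V(t)$ with initial state $\omega$. Integrating out a free reservoir adds a causal $K^\nl$; see Section \ref{sec:volume}. If $\beta>0$ and $\gamma=1/2$, the imaginary branch prepares an interacting Gibbs state.

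We call a function on $\mathcal C^2$ \emph{piecewise Lipschitz} if it is Lipschitz on each of the triangles $z>z'$ and $z<z'$.

\begin{lemma}\label{lem:series}
Let $F$ be $1$, $A(z)$ or $A(z)B(z')$, with fixed polynomials $A,B$. Then $E[F]$ is an entire function of $(K,\lambda)$ with values in the piecewise Lipschitz functions. For $K,K',\lambda$ in bounded sets it is bounded, and
\[
\sup_{z,z'}\bigl|E_K[F]-E_{K'}[F]\bigr|\leq C\norm{K-K'}_1 .
\]
\end{lemma}

\begin{proof}
Bound each ordered product by the product of the norms of its factors. The $k$-th term of \eqref{dyson} is then at most $C(n^2\norm K_1+|\lambda|L\sup\norm V)^k/k!$. The difference estimate follows by replacing one factor $S_K$ at a time. If $z$ moves by $\eta$ without crossing $z'$, the integrand changes only where one of the at most $2k$ integration variables lies in an interval of length $\eta$. The $k$-th term therefore changes by at most $\eta\,C^{k+1}/k!$. The same holds for $z'$.
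\end{proof}

For $Y\in\X$ and a piecewise Lipschitz kernel $B$, define
\[
(Y,B)=\int\tr\bigl(Y^\loc(z)B(z,z+0)\bigr)\dd\mu(z)+\iint\tr\bigl(Y^\nl(z,z')B(z',z)\bigr)\dd\mu(z)\,\dd\mu(z').
\]
Differentiating \eqref{dyson} gives
\begin{equation}\label{dlogZ}
D\log Z_\lambda(K)[Y]=\av{S_Y}=-(Y,G).
\end{equation}

\subsection{Dyson's equation}
Let $j_a=[c_a,V]$, $\tilde\jmath_b=[V,c_b^*]$ and $w_{ab}=j_ac_b^*+c_b^*j_a$. The reducible self-energy $Q\in\X$ is defined by
\begin{equation}\label{Q}
Q^\loc_{ab}(z)=\lambda\av{w_{ab}(z)},\qquad Q^\nl_{ab}(z,z')=\lambda^2\av{j_a(z)\tilde\jmath_b(z')}.
\end{equation}
Expanding $V(z)$ in monomials shows that $ZQ$ is a finite sum of the functions in Lemma \ref{lem:series}, multiplied by bounded functions that do not depend on $K$.

We call $(K,\lambda)$ \emph{admissible} if $Z_\lambda(K)\neq0$ and if $1-gK$ and $1+G_0Q$ are invertible, where $G_0=G_0(K)$. The admissible pairs form an open set, on which we define the holomorphic maps
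\begin{equation}\label{Sigma}
\Sigma=\Sigma_\lambda(K)=Q(1+G_0Q)^{-1},\qquad M=K+\Sigma.
\end{equation}
The next lemma identifies $\Sigma$ as the usual self-energy.

\begin{lemma}\label{lem:dyson}
For admissible $(K,\lambda)$ we have $G=G_0+G_0\Sigma G$ and $G=G_0(M)$. The second identity determines $M$ from $G$.
\end{lemma}

\begin{proof}
By Wick's theorem, contracting $c_a(z)$ with a polynomial at the point $u$ replaces that polynomial by its graded commutator with $\sum_bg_{ab}(z,u)c_b$. We apply this to each term of \eqref{dyson}. With $P_{ab}(z,z')=\lambda\av{j_a(z)c_b^*(z')}$ we get
\[
G=g+gKG+gP.
\]
Contracting $c_b^*(z')$ in $P$ in the same way gives $P=Qg+PKg$. Hence $P=QG_0$ and
\begin{equation}\label{GQ}
G=(1+G_0Q)G_0 .
\end{equation}
Thus $\Sigma G=QG_0$, which is the first identity. Next,
\[
1-gM=(1-gK)(1-G_0\Sigma)=(1-gK)(1+G_0Q)^{-1}
\]
is invertible, and \eqref{GQ} gives $G=G_0(M)$. Finally, if $G'=G_0(M')$, then \eqref{resolvent} yields
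\begin{equation}\label{MfromG}
g(M-M')g=(1-gM)(G-G')(1-M'g).
\end{equation}
Now apply Lemma \ref{lem:algebra}(iii).
\end{proof}

We shall use $M$ as the coordinate on the set of Green functions.

\subsection{Causal sources}
Fix $\lambda$. We call $K$ \emph{regular} if it is causal and $(\pi_0K,\lambda)$ is admissible for the equilibrium problem. For $\beta=0$ every causal source is regular.

\begin{lemma}\label{lem:causal}
A regular $K$ is admissible, and $Z_\lambda(K)$ equals its equilibrium value, which is $1$ if $\beta=0$. The elements $G,Q,G_0,\Sigma$ are causal. Their images under $\pi_t$ are the corresponding objects for the source $\pi_tK$ on the shorter contour. They are bounded in terms of $\norm K$, $\pi_0K$ and $\lambda$.
\end{lemma}

\begin{proof}
Suppose that all points of $F$ have level at most $t$. In a term of \eqref{dyson}, consider the region where a given integration variable $u$ has the largest level and $t(u)>t$. No other point lies between $u$ and $\bar u$, so mirroring $u$ leaves the ordering unchanged. It also leaves $V$ and $K$ unchanged. Since it reverses $\dd\mu(u)$, this region contributes zero. All integrations may therefore be restricted to levels at most $t$.

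Taking $t=0$ and $F=1$ gives the claim about $Z$. Taking for $t$ the largest level in $F$ shows that the highest point of $F$ may be mirrored. This proves the claims about $G$ and $Q$, the bounds being those of Lemma \ref{lem:series}. For the rest, apply Lemma \ref{lem:algebra}(i),(ii) to the kernels $-gK$ and $G_0Q$.
\end{proof}

\begin{remark}
Gibbs states are regular. Let $\gamma=1/2$, and suppose that on the imaginary branch $K$ is a constant Hermitian matrix and $\lambda V$ is constant and self-adjoint. Then $Z>0$, and the equilibrium kernels are convolutions on antiperiodic functions. The operator $1-gK$ is injective on $L^2$, since the Matsubara frequencies are nonzero. By the spectral representation, each Fourier coefficient of $G$ has definite imaginary part and is thus invertible. By \eqref{GQ}, whose proof did not use the invertibility of $1+G_0Q$, that operator is injective as well. For a kernel $A$, injectivity of $1+A$ on $L^2$ implies invertibility there, and $(1+A)^{-1}=1-A+A(1+A)^{-1}A$ lies in $\X$.
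\end{remark}

\section{The functional and the main result}\label{sec:main}

The first theorem says that the Green function determines the source, and does so causally.

\begin{theorem}\label{thm:unique}
Let $\lambda\in\C$, and let $K,K'$ be regular with $\pi_0K=\pi_0K'$. Then, for $0\leq t\leq T$,
\[
\norm{\pi_t(K-K')}\leq C\norm{\pi_t(M-M')},
\]
where $C$ depends on the sources only through $\pi_0K$ and a bound on their norms. If $\pi_tG=\pi_tG'$, then $\pi_tK=\pi_tK'$ and $\pi_t\Sigma=\pi_t\Sigma'$. In particular, for $\beta=0$ the map $K\mapsto G$ is injective on $\Xc$.
\end{theorem}

Next we consider the irreducible vertex $\Gamma=\delta\Sigma/\delta G$. Let $\chi_0Y=GYG$. By \eqref{resolvent} and Lemma \ref{lem:dyson}, the susceptibility is
\begin{equation}\label{chi}
\chi=DG=\chi_0(1+D\Sigma).
\end{equation}
Thus $\Gamma\chi_0=1-(1+D\Sigma)^{-1}$, and a vertex divergence is a point where $1+D\Sigma$ is not invertible.

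\begin{theorem}\label{thm:vertex}
At a regular source, $D\Sigma$ is a compact operator on $\X$. Its nonzero spectrum coincides with that of the corresponding operator of the equilibrium problem at $\pi_0K$. For $\beta=0$ its spectrum is $\{0\}$, so that $1+D\Sigma$ has a bounded inverse.
\end{theorem}

For the rest of this section let $\beta=0$, and define
\[
\cD=\bigl\{(K+\Sigma_\lambda(K),\lambda):K\in\Xc,\ \lambda\in\C\bigr\}.
\]

\begin{theorem}\label{thm:Phi}
The set $\cD$ is open and connected in $\Xc\times\C$, and it contains $\Xc\times\{0\}$. There are an open neighbourhood $\mathcal U$ of $\cD$ in $\X\times\C$ and holomorphic maps $\widehat\Sigma:\mathcal U\to\X$ and $\Phi:\mathcal U\to\C$ with the following properties. Write them as functions of $\lambda$ and $G=G_0(M)$. Then
\begin{equation}\label{represent}
\widehat\Sigma_\lambda[G_{\lambda,K}]=\Sigma_\lambda(K)\qquad\text{for all }K\in\Xc,\ \lambda\in\C.
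\end{equation}
Moreover, $\Phi$ vanishes on $\cD$, and everywhere on $\mathcal U$ we have
\begin{equation}\label{gradient}
\delta\Phi_\lambda[G]=\bigl(\widehat\Sigma_\lambda[G],\delta G\bigr)
\end{equation}
for every variation $\delta G=G\,\delta M\,G$ with $\delta M\in\X$.
\end{theorem}

To compare with perturbation theory, let $V(z)$ be a linear combination of monomials $c_a^*c_b^*c_{b'}c_{a'}$. Denote by $\sigma_k[G]\in\X$ the sum of the skeleton self-energy diagrams with $k$ vertices, evaluated with $G$ on the lines. It is a polynomial in $G$. We need only the standard identity of formal power series in $\lambda$ \cite{LW,SvL},
\begin{equation}\label{formal}
\Sigma_\lambda(K)=\sum_{k\geq1}\lambda^k\sigma_k[G_{\lambda,K}].
\end{equation}
It expresses the fact that each irreducible diagram arises from exactly one skeleton by insertions into its lines.

\begin{theorem}\label{thm:skeleton}
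Let $M\in\Xc$ and $G=G_0(M)$.
\begin{itemize}
\item[(i)] The series $\sum_k\lambda^k\sigma_k[G]$ is the Taylor series of $\widehat\Sigma_\lambda[G]$ at $\lambda=0$, and it has a positive radius of convergence. If $\norm M\leq R$ and $T\leq T_0(n,R,\sup\norm V)$, the radius exceeds $R$.
\item[(ii)] If the series has an analytic continuation along a path from $0$ to $\lambda$, then $(M,\lambda)\in\cD$ and the value obtained is $\widehat\Sigma_\lambda[G]$.
\item[(iii)] Suppose that $G=G_{\lambda,K}$ with $K\in\Xc$, and that the terms $\lambda^k\sigma_k[G]$ are bounded. Then the series is Abel summable to $\Sigma_\lambda(K)$. In particular, if it converges in norm or in the weak-$*$ sense, its sum is $\Sigma_\lambda(K)$.
\end{itemize}
\end{theorem}

\begin{remark}
For causal $K$, the exact Kadanoff--Baym equation $G=G_0+G_0\widehat\Sigma_\lambda[G]G$ has exactly one solution in $\cD$, namely $G_{\lambda,K}$. Indeed, if $G_{\lambda,K'}$ is a solution, then $K'+\Sigma_\lambda(K')=K+\Sigma_\lambda(K')$.
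\end{remark}

\begin{remark}
By Theorem \ref{thm:vertex}, for $\beta=0$ the true source is always an attracting fixed point of the iteration $K\mapsto M-\Sigma(K)$. In imaginary time, instabilities of such iterations are caused by eigenvalues of $\chi_0^{-1}\chi$ \cite{Essl,Gievers}. On the closed time contour the spectrum of this operator is $\{1\}$.
\end{remark}

\begin{remark}
Our constants grow with $T$, and we make no claim about stationary states obtained in the limit $T\to\infty$. The boundedness assumption in Theorem \ref{thm:skeleton}(iii) can fail; see Theorem \ref{thm:example}.
\end{remark}

\section{Proof of Theorems \ref{thm:unique}--\ref{thm:skeleton}}\label{sec:proof}

\subsection{The Volterra estimate}

\begin{lemma}\label{lem:volterra}
Under the assumptions of Theorem \ref{thm:unique},
\begin{equation}\label{volterra}
\norm{\pi_t(\Sigma-\Sigma')}\leq C\int_0^t\norm{\pi_s(K-K')}\,\dd s .
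\end{equation}
For $\beta=0$ the constant is uniform for $T$, $\lambda$, $K$ and $K'$ in bounded sets.
\end{lemma}

\begin{proof}
Write $\Sigma=(1+QG_0)^{-1}Q$ and $\Sigma'=Q'(1+G_0'Q')^{-1}$. Subtracting, we find
\begin{equation}\label{difference}
\Sigma-\Sigma'=(1-\Sigma G_0)(Q-Q')(1-G_0'\Sigma')-\Sigma(G_0-G_0')\Sigma'.
\end{equation}
By Lemma \ref{lem:causal} all factors are causal and bounded, and the two sources have the same $Z$. We may thus apply $\pi_t$ to each factor. Lemma \ref{lem:series}, used on the shorter contour, gives
\[
\norm{\pi_t(Q-Q')}\leq C\norm{\pi_t(K-K')}_1 .
\]
By \eqref{resolvent} and \eqref{sandwich}, the same bound holds for $\pi_t(G_0-G_0')$. We conclude with \eqref{L1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $f(s)=\norm{\pi_s(K-K')}$. Since $K=M-\Sigma$, Lemma \ref{lem:volterra} gives
\[
f(s)\leq\norm{\pi_t(M-M')}+C\int_0^sf(s')\,\dd s'\qquad(s\leq t).
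\]
Gronwall's inequality yields the estimate. If $\pi_tG=\pi_tG'$, apply $\pi_t$ to \eqref{MfromG} and use Lemma \ref{lem:algebra}(iii) on the shorter contour. This gives $\pi_tM=\pi_tM'$, and the remaining claims follow.
\end{proof}

Now take $K'=K+\varepsilon Y$ with $Y\in\Xc_0$ in \eqref{volterra}, and let $\varepsilon\to0$. We see that $D\Sigma$ maps $\Xc_0$ into itself and that its $k$-th power has norm at most $(CT)^k/k!$ there. Consequently,
\begin{equation}\label{bijective}
\zeta-D\Sigma\ \text{ is invertible on }\Xc_0\text{ for every }\zeta\neq0.
\end{equation}

\subsection{Non-causal directions}

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
From \eqref{difference} and \eqref{resolvent} we obtain, for all $Y\in\X$,
\begin{equation}\label{DSigma}
D\Sigma[Y]=(1-\Sigma G_0)\,DQ[Y]\,(1-G_0\Sigma)-\Sigma G_0YG_0\Sigma.
\end{equation}
The derivatives of the functions in Lemma \ref{lem:series} map the unit ball of $\X$ into bounded sets of piecewise Lipschitz functions. By the Arzel\`a--Ascoli theorem and the observation after \eqref{Q}, the operator $DQ$ is compact. The map $Y\mapsto gYg$ is compact for the same reason, and hence so is $Y\mapsto G_0YG_0$. Thus $D\Sigma$ is compact, also for $T=0$, and it suffices to compare the nonzero eigenvalues.

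Consider the bilinear form
\[
b(Y,Y')=(Y',GYG).
\]
It is symmetric, by cyclicity of the trace. By \eqref{dlogZ} and \eqref{chi},
\[
b\bigl(Y+D\Sigma[Y],Y'\bigr)=-D^2\log Z\,[Y,Y'],
\]
which is symmetric too. Therefore $b(D\Sigma[Y],Y')=b(Y,D\Sigma[Y'])$.

Let $D\Sigma[Y]=\zeta Y$ with $\zeta\neq0$ and $Y\neq0$. We claim that $Y$ is causal. For all $Y'\in\Xc_0$ we have $b(Y,(\zeta-D\Sigma)Y')=0$. By \eqref{bijective},
\[
(Y'',GYG)=0\qquad\text{for all }Y''\in\Xc_0 .
\]
On each of the regions $t(z)>t(z')$ and $t(z)<t(z')$, a kernel $Y''\in\Xc_0$ is an arbitrary bounded function that is mirror invariant in the higher argument. Since $\dd\mu$ is odd under mirroring, $GYG$ must be mirror invariant in that argument. So $GYG$ is causal, and so is $gYg=(1-gM)\,GYG\,(1-Mg)$. Lemma \ref{lem:algebra}(iii) proves the claim.

Let $\Sigma^{\mathrm{eq}}$ be the self-energy of the equilibrium problem. By Lemma \ref{lem:causal}, $\pi_0D\Sigma=D\Sigma^{\mathrm{eq}}\pi_0$ on $\Xc$. Moreover $\pi_0Y\neq0$, by \eqref{bijective}. Hence $\zeta$ is an eigenvalue of $D\Sigma^{\mathrm{eq}}$. For $\beta=0$ this is impossible.

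Conversely, let $Y^{\mathrm{eq}}$ be an eigenvector of $D\Sigma^{\mathrm{eq}}$ with eigenvalue $\zeta\neq0$, extended by zero. Then $(\zeta-D\Sigma)Y^{\mathrm{eq}}\in\Xc_0$. By \eqref{bijective} it equals $(\zeta-D\Sigma)Y'$ for some $Y'\in\Xc_0$, and $Y^{\mathrm{eq}}-Y'$ is an eigenvector of $D\Sigma$.
\end{proof}

\subsection{Construction of the functional}

\begin{proof}[Proof of Theorem \ref{thm:Phi}]
Let $\Psi(K,\lambda)=(K+\Sigma_\lambda(K),\lambda)$. By Theorem \ref{thm:unique}, $\Psi$ is injective on $\Xc\times\C$. By \eqref{bijective} and the inverse function theorem, it maps this space biholomorphically onto an open subset, which is $\cD$. Since $\Sigma_0=0$, the set $\cD$ contains $\Xc\times\{0\}$.

By Theorem \ref{thm:vertex}, the inverse function theorem also applies in $\X\times\C$. For each $p\in\cD$ we obtain a holomorphic local inverse $\psi_p$ on a ball $B(p,3r_p)$. We choose $r_p$ so small that $\psi_p$ agrees with the inverse of $\Psi|_{\Xc\times\C}$ at the causal points of this ball. We also require, whenever $(K,\lambda)=\psi_p(M,\lambda)$, that $|Z_\lambda(K)-1|<1$ and $|Z_0(M)-1|<1$. This is possible by Lemma \ref{lem:causal}.

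Suppose that $B(p,r_p)$ meets $B(q,r_q)$, with $r_q\leq r_p$. Then $B(q,r_q)\subset B(p,3r_p)$ and $\psi_p(q)=\psi_q(q)$. The two inverses therefore agree near $q$, and by analyticity on all of $B(q,r_q)$. They thus define a single holomorphic map $K=K(M,\lambda)$ on $\mathcal U=\bigcup_pB(p,r_p)$. We set
\[
\widehat\Sigma=M-K,\qquad\Phi=(\widehat\Sigma,G)-\log Z_\lambda(K)+\log Z_0(M),
\]
with the principal logarithm. Then \eqref{represent} holds by construction. On $\cD$ both logarithms vanish, and $(\widehat\Sigma,G)=0$ by mirroring the highest variable.

By Lemma \ref{lem:dyson}, $G$ is the Green function both of $(K,\lambda)$ and of $(M,0)$. Hence \eqref{dlogZ} gives, at fixed $\lambda$,
\[
\delta\Phi=(\delta\widehat\Sigma,G)+(\widehat\Sigma,\delta G)+(\delta K,G)-(\delta M,G)=(\widehat\Sigma,\delta G).\qedhere
\]
\end{proof}

\subsection{The skeleton series}
The device of treating the series as a counterterm and continuing in $\lambda$ is taken from \cite{RWPS}. Theorem \ref{thm:unique} allows us to use it with no further condition.

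\begin{proof}[Proof of Theorem \ref{thm:skeleton}]
(i) Let $s_k(M)$ be the Taylor coefficients of $\widehat\Sigma$ at $\lambda=0$. They are holomorphic on $\Xc$, and $s_0=0$. By \eqref{represent},
\[
\Sigma_\lambda(K)=\sum_{k\geq1}\lambda^ks_k\bigl(K+\Sigma_\lambda(K)\bigr)
\]
for small $\lambda$. Suppose that $s_j(M)=\sigma_j[G_0(M)]$ for all $j<k$ and all $M\in\Xc$. Then the terms with $j<k$ agree with those of \eqref{formal}. Comparing the coefficients of $\lambda^k$ in what is left gives $s_k(K)=\sigma_k[G_0(K)]$. This identifies the series, and its radius is positive because $\cD$ is open.

Now let $|\lambda|\leq R$ and $L(1+\norm K)\leq\varepsilon$. Then $\norm Q\leq C$ by the bound in the proof of Lemma \ref{lem:series}. For small $\varepsilon$, the Neumann series and \eqref{sandwich} give $\norm{G_0}\leq2$ and $\norm\Sigma\leq C_0$. Here $\varepsilon$ and $C_0$ depend only on $n$, $R$ and $\sup\norm V$. If $T$ is small, $K\mapsto M-\Sigma_\lambda(K)$ therefore maps the ball of radius $R+C_0$ in $\Xc$ into itself. It is a contraction by \eqref{volterra}. Thus $(M,\lambda)\in\cD$ for all $|\lambda|\leq R$, and the radius exceeds $R$.

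(ii) Let $f$ be the continuation. Near the origin it takes values in the closed subspace $\Xc$ and satisfies
\[
f(\lambda)=\Sigma_\lambda\bigl(M-f(\lambda)\bigr).
\]
Since $\Sigma$ is entire on $\Xc\times\C$, both properties persist along the path. Hence $(M,\lambda)=\Psi(M-f(\lambda),\lambda)\in\cD$, and $f(\lambda)=\widehat\Sigma_\lambda[G]$ by \eqref{represent}.

(iii) For $0<r<1$ the series converges at $r\lambda$, and by (ii) its sum is $\widehat\Sigma_{r\lambda}[G]$. By assumption $(M,\lambda)\in\cD$, and $\widehat\Sigma$ is continuous there. The sum therefore tends to $\widehat\Sigma_\lambda[G]=\Sigma_\lambda(K)$ as $r\to1$. A weak-$*$ convergent series has bounded terms, and its sum equals its Abel sum.
\end{proof}

\section{A divergent skeleton series}\label{sec:example}

Take nine modes, with annihilation operators $d,p,q$ and $e_a,f_a$ for $a\in\Z/3\Z$. Let $\beta=0$, and let $\omega$ be given by the vector $d^*|0\rangle$. With $\Omega=3000$, define the local source $h$ and the interaction by
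\begin{align*}
c^*hc&=-\Omega\,(p^*q+q^*p),\\
V&=\sum_a\Bigl((e_{a+1}^*e_{a+2}^*+2f_a^*p^*)\,e_ad+\text{h.c.}\Bigr)+2\Omega\sum_af_a^*(p^*q+q^*p)f_a .
\end{align*}

\begin{theorem}\label{thm:example}
Let $T=22$, and let $G=G_{1,h}$ be the Green function of the self-adjoint Hamiltonian $c^*hc+V$. No causal source produces $G$ at coupling $1/2$. The series $\sum_k\lambda^k\sigma_k[G]$ has radius of convergence at most $1/2$, and so diverges at the physical value $\lambda=1$.
\end{theorem}

\begin{proof}
For a continuous function $k$, let $[k]$ be the causal kernel $\mathbf 1(z>z')\,k(t(z)-t(z'))\,\Pi$, where $\Pi$ projects onto the modes $e_a$. Then
\[
[k][l]=-\ii\,[k*l],\qquad(k*l)(\tau)=\int_0^\tau k(\tau-s)\,l(s)\,\dd s .
\]
Consider a source $K=h+[k]$ with $k$ even. Since $g\Pi=[1]$, we have $G_0(K)\Pi=[y]$, where $y$ is the even solution of
\begin{equation}\label{y}
y=1-1*k*y .
\end{equation}
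We claim that
\begin{equation}\label{exampleSigma}
\Sigma_\lambda(K)=\lambda^2\bigl[\,y(\tau)^2+4\cos\bigl((2\lambda-1)\Omega\tau\bigr)\bigr].
\end{equation}

To see this, read each term of the series for $G$ from right to left, starting from $d^*|0\rangle$. The source $[k]$ removes an $e$-particle and restores it later on the contour, and $V$ annihilates states with fewer than two particles. So $V$ acts only between the creation and the removal of the additional particle, and only when no particle is held by the source. If the additional particle is not an $e_a$, then $V$ never acts.

If it is $e_a$, then $\lambda V$ exchanges the pair $(d,e_a)$ with the pairs $(e_{a+1},e_{a+2})$ and $(f_a,p)$, with amplitudes $\lambda$ and $2\lambda$. Between exchanges, $(d,e_a)$ propagates with amplitude $y$. The pair $(e_{a+1},e_{a+2})$ consists of two different modes that propagate independently, so its amplitude is $y^2$. The pair $(f_a,p)$ is coupled to $(f_a,q)$ with strength $(2\lambda-1)\Omega$, which gives the cosine. Since the final state is $d^*|0\rangle$, the last pair must be $(d,e_a)$. Summing over the number of exchanges gives Dyson's equation with the self-energy \eqref{exampleSigma}.

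For $k=0$ and $\lambda=1$ we have $y=1$, so the physical Green function has the coordinate $M=h+[1+4\cos\Omega\tau]$. At $\lambda=1/2$ the equation $K+\Sigma_{1/2}(K)=M$ holds if $k=4\cos\Omega\tau-y^2/4$. With this choice \eqref{y} becomes
\begin{equation}\label{blowup}
y=1+\tfrac14\,y^2*(1*y)-\tfrac4\Omega\,\sin(\Omega\,\cdot)*y .
\end{equation}
By Picard iteration, this Volterra equation has a real continuous solution on a maximal interval $[0,T_*)$, and the solution is unbounded if $T_*$ is finite.

We show that $T_*<22$. Suppose that $y\geq1/2$ on $[0,\tau]$, with $\tau\leq22$. Using $(1*y)(s)\geq s/2$ and $|\sin\Omega s|\leq\sqrt{\Omega s}$, we get
\[
y(\tau)\geq1+\int_0^\tau\Bigl(\frac{\tau-s}8\,y(s)^2-4\sqrt{\frac{\tau-s}\Omega}\,y(s)\Bigr)\dd s\geq1-\frac{64\tau}\Omega+\frac1{16}\int_0^\tau(\tau-s)\,y(s)^2\,\dd s .
\]
Since $64\cdot22/\Omega<1/2$, the bound $y\geq1/2$ persists up to $\min\{T_*,22\}$. On this interval
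\[
y\geq u,\qquad u(\tau)=\frac12+\frac1{16}\int_0^\tau(\tau-s)\,y(s)^2\,\dd s .
\]
Hence $u''\geq u^2/16$ and $u'\geq0$, which gives $(u')^2\geq(u^3-1/8)/24$. The length of the interval is therefore at most
\[
\int_{1/2}^\infty\frac{\sqrt{24}\,\dd u}{\sqrt{u^3-1/8}}=\sqrt{48}\int_1^\infty\frac{\dd v}{\sqrt{v^3-1}}\leq\sqrt{48}\int_1^\infty\frac{\dd v}{v\sqrt{v-1}}=\pi\sqrt{48}<22 .
\]

Suppose now that $\widetilde K\in\Xc$ produces $G$ at coupling $1/2$. For every $t<T_*$, Theorem \ref{thm:unique} on the shorter contour gives $\pi_t\widetilde K=h+[4\cos\Omega\tau-y^2/4]$. The norm of the right-hand side tends to infinity as $t\to T_*$, a contradiction. The bound on the radius follows from Theorem \ref{thm:skeleton}(ii).
\end{proof}

\section{Bounds uniform in the volume}\label{sec:volume}

The constants obtained so far depend on $n$. This leaves open whether the response of the self-energy could become singular as the system grows. We now exclude this for causal perturbations of physical sources.

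Let $\beta=0$ and $\lambda=1$, and fix $R\geq1$. Each mode $a$ sits at a site $x_a\in\Z^\nu$, with at most $R$ modes per site, and $\gamma_{ab}=0$ unless $x_a=x_b$. The interaction is $V(z)=\sum_xV_x(t(z))$. Here $V_x(t)$ is even and self-adjoint, has norm at most $R$, and involves only modes within distance $R$ of $x$. We call a source \emph{physical} if
\[
K^\loc(z)=h(t(z)),\qquad K^\nl_{ab}(z,z')=\omega'\bigl(\Tc[\xi_a(z)\xi_b(z')^*]\bigr),
\]
with the following data.
\begin{itemize}
\item The matrix $h(t)$ is Hermitian, $|h_{ab}|\leq R$, and $h_{ab}=0$ for $|x_a-x_b|>R$.
\item Each site has its own reservoir, with any finite number of modes. The state $\omega'$ is a product of gauge-invariant quasi-free states of these reservoirs.
\item The operator $\xi_a(z)$ depends only on $t(z)$. It is a linear combination of annihilation operators of the reservoir at $x_a$, and $\norm{\xi_a}\leq R$.
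\end{itemize}
All time dependence is assumed continuous. Physical sources are causal. They form a convex set, as one sees by attaching two reservoirs and using $\sqrt\theta\,\xi_a+\sqrt{1-\theta}\,\xi_a'$. The closed Hubbard model started from a N\'eel state is an example, with $\xi=0$.

For $\kappa\geq0$ we use the weighted norm
\[
\norm Y_{(\kappa)}=\sum_{v\in\Z^\nu}\ee^{\kappa|v|}\max_{x_a-x_b=v}\norm{Y_{ab}} .
\]

\begin{theorem}\label{thm:volume}
There is a constant $C$, depending only on $\nu,R,T,\kappa$, such that for all physical $K,K'$ and all $Y\in\Xc$,
\[
\norm{\Sigma(K)}_{(\kappa)}\leq C,\qquad\norm{(1+D\Sigma(K))^{-1}Y}_{(\kappa)}\leq C\norm Y_{(\kappa)},\qquad\norm{K-K'}_{(\kappa)}\leq C\norm{M-M'}_{(\kappa)} .
\]
\end{theorem}

\begin{proof}
Let $U(t)$ be the unitary evolution generated by
\[
H(t)=c^*h(t)c+\sum_xV_x(t)+\sum_a\bigl(c_a^*\xi_a(t)+\xi_a(t)^*c_a\bigr).
\]
Expand it in a Dyson series and apply Wick's theorem to the reservoirs. This shows that $E[F]$ is the expectation of the contour-ordered Heisenberg operators $U(t)^*AU(t)$ in the product of $\omega$ and $\omega'$. That state is even and factorizes over disjoint sets of sites.

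We use the Lieb--Robinson bound \cite{LR,NSY} in the following form. Let $A$ be even or odd, and supported within distance $2R$ of $x$. Then, for $t\leq T$ and every $\alpha>0$,
\begin{equation}\label{LRdec}
U(t)^*AU(t)=\sum_{r\geq0}A^{(r)}(t),\qquad\norm{A^{(r)}(t)}\leq C_\alpha\ee^{-\alpha r}\norm A,
\end{equation}
where $A^{(r)}(t)$ has the parity of $A$ and is supported in the ball of radius $r$ about $x$. The terms are the differences of the evolutions generated in consecutive balls. The proof of the bound uses only the norms and ranges of the terms of $H$, and the fact that even operators commute with operators of disjoint support. Hence $C_\alpha$ does not depend on the volume or on the size of the reservoirs.

The operators $j_a$, $\tilde\jmath_a$ and $w_{ab}$ are bounded and supported within distance $2R$ of $x_a$, and $w_{ab}=0$ for $|x_a-x_b|>2R$. Insert \eqref{LRdec} into \eqref{Q}. Since $j_a$ and $\tilde\jmath_b$ are odd, only terms whose two balls meet contribute. Thus $\norm Q_{(\kappa)}\leq C$. The weighted norm is submultiplicative up to a constant, and the proof of \eqref{powers} applies to it with an additional factor $R^k$. Therefore $G_0$ and $\Sigma$ are bounded in this norm as well.

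Next we show that, for $Y\in\Xc$,
\begin{equation}\label{DQuniform}
\norm{\pi_tDQ[Y]}_{(\kappa)}\leq C\int_0^t\norm{\pi_sY}_{(\kappa)}\,\dd s .
\end{equation}
By Lemma \ref{lem:causal} we may replace $Y$ by $\pi_tY$. Since $Z=1$ on $\Xc$,
\[
DQ[Y]^\nl_{ab}(z,z')=E\bigl[S_Y\,j_a(z)\tilde\jmath_b(z')\bigr].
\]
Consider the contribution of one entry $Y_{a'b'}$, and put $v=x_{a'}-x_{b'}$. Decompose the four operators $c_{a'}^*,c_{b'},j_a,\tilde\jmath_b$ by \eqref{LRdec}, and let $\rho$ be the sum of the four radii. Two kinds of terms vanish.
\begin{itemize}
\item If the ball of $j_a$ or of $\tilde\jmath_b$ meets no other ball, the term vanishes by parity.
\item If the balls of $c_{a'}^*$ and $c_{b'}$ are both disjoint from the other two, the expectation factorizes. The factor containing $Y$ then integrates to zero, by mirroring its highest variable.
\end{itemize}
In each remaining term, $x_a-x_b$ lies within distance $2\rho$ of $0$, $v$ or $-v$. Moreover, one of $x_{a'},x_{b'}$ lies within distance $\rho$ of $x_a$ or $x_b$. For given radii and $v$ there are thus at most $C(1+\rho)^\nu$ values of $x_a-x_b$, and for given $a,b$ at most $C(1+\rho)^\nu$ pairs $a',b'$. Using \eqref{L1} for each entry of $Y$, we bound the total by
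\[
C\sum_{\text{radii}}(1+\rho)^{2\nu}\ee^{(2\kappa-\alpha)\rho}\int_0^t\norm{\pi_sY}_{(\kappa)}\,\dd s .
\]
The sum converges for $\alpha>2\kappa$. The local part $E[S_Yw_{ab}(z)]$ is estimated in the same way, using the second cancellation and $|x_a-x_b|\leq2R$. This proves \eqref{DQuniform}.

By \eqref{sandwich} and \eqref{L1}, applied entrywise, $G_0YG_0$ satisfies the same bound. By \eqref{DSigma}, so does $D\Sigma[Y]$. The $k$-th power of $D\Sigma$ therefore has weighted norm at most $(CT)^k/k!$ on $\Xc$, which gives the second claim. For the third, integrate the bound on $D\Sigma[K-K']$ along the segment from $K'$ to $K$, which consists of physical sources. This gives \eqref{volterra} in the weighted norm, and Gronwall's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Aoki} H.~Aoki, N.~Tsuji, M.~Eckstein, M.~Kollar, T.~Oka and P.~Werner, \emph{Nonequilibrium dynamical mean-field theory and its applications}, Rev. Mod. Phys. \textbf{86} (2014), 779.

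\bibitem{Baym} G.~Baym, \emph{Self-consistent approximations in many-body systems}, Phys. Rev. \textbf{127} (1962), 1391.

\bibitem{CMP} H.~D.~Cornean, V.~Moldoveanu and C.-A.~Pillet, \emph{A mathematical account of the NEGF formalism}, Ann. Henri Poincar\'e \textbf{19} (2018), 411.

\bibitem{Essl} H.~E{\ss}l, S.~Rohshap, M.~Gievers, M.~Wallerberger, A.~Toschi and A.~Kauch, \emph{Stabilizing the parquet problem}, arXiv:2606.04936.

\bibitem{Gievers} M.~Gievers, H.~E{\ss}l, S.~Rohshap, A.~Kauch and A.~Toschi, \emph{Instabilities in self-consistent diagrammatic approaches and how to cure them}, arXiv:2609.11405.

\bibitem{Gunnarsson} O.~Gunnarsson, G.~Rohringer, T.~Sch\"afer, G.~Sangiovanni and A.~Toschi, \emph{Breakdown of traditional many-body theories for correlated electrons}, Phys. Rev. Lett. \textbf{119} (2017), 056402.

\bibitem{HEAP} F.~Hofmann, M.~Eckstein, E.~Arrigoni and M.~Potthoff, \emph{Nonequilibrium self-energy functional theory}, Phys. Rev. B \textbf{88} (2013), 165124.

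\bibitem{IKV} Yu.~B.~Ivanov, J.~Knoll and D.~N.~Voskresensky, \emph{Self-consistent approximations to non-equilibrium many-body theory}, Nucl. Phys. A \textbf{657} (1999), 413.

\bibitem{JPS} S.~G.~Jakobs, M.~Pletyukhov and H.~Schoeller, \emph{Properties of multi-particle Green and vertex functions within Keldysh formalism}, J. Phys. A \textbf{43} (2010), 103001.

\bibitem{KFG} E.~Kozik, M.~Ferrero and A.~Georges, \emph{Nonexistence of the Luttinger--Ward functional and misleading convergence of skeleton diagrammatic series for Hubbard-like models}, Phys. Rev. Lett. \textbf{114} (2015), 156402.

\bibitem{LR} E.~H.~Lieb and D.~W.~Robinson, \emph{The finite group velocity of quantum spin systems}, Commun. Math. Phys. \textbf{28} (1972), 251.

\bibitem{LL} L.~Lin and M.~Lindsey, \emph{Variational structure of Luttinger--Ward formalism and bold diagrammatic expansion for Euclidean lattice field theory}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018), 2282.

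\bibitem{LW} J.~M.~Luttinger and J.~C.~Ward, \emph{Ground-state energy of a many-fermion system. II}, Phys. Rev. \textbf{118} (1960), 1417.

\bibitem{NSY} B.~Nachtergaele, R.~Sims and A.~Young, \emph{Lieb--Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems}, Contemp. Math. \textbf{717} (2018), 93.

\bibitem{Potthoff} M.~Potthoff, \emph{Non-perturbative construction of the Luttinger--Ward functional}, Condens. Matter Phys. \textbf{9} (2006), 557.

\bibitem{RW} R.~Rossi and F.~Werner, \emph{Skeleton series and multivaluedness of the self-energy functional in zero space-time dimensions}, J. Phys. A \textbf{48} (2015), 485202.

\bibitem{RWPS} R.~Rossi, F.~Werner, N.~Prokof'ev and B.~Svistunov, \emph{Shifted-action expansion and applicability of dressed diagrammatic schemes}, Phys. Rev. B \textbf{93} (2016), 161102.

\bibitem{Schaefer} T.~Sch\"afer, G.~Rohringer, O.~Gunnarsson, S.~Ciuchi, G.~Sangiovanni and A.~Toschi, \emph{Divergent precursors of the Mott--Hubbard transition at the two-particle level}, Phys. Rev. Lett. \textbf{110} (2013), 246405.

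\bibitem{SvL} G.~Stefanucci and R.~van Leeuwen, \emph{Nonequilibrium Many-Body Theory of Quantum Systems}, Cambridge University Press, 2013.

\bibitem{Tarantino} W.~Tarantino, P.~Romaniello, J.~A.~Berger and L.~Reining, \emph{The self-consistent Dyson equation and self-energy functionals: failure or new opportunities?}, arXiv:1703.05587.

\bibitem{Veltman} M.~Veltman, \emph{Unitarity and causality in a renormalizable field theory with unstable particles}, Physica \textbf{29} (1963), 186.

\end{thebibliography}
\end{document}
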